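# Approximating substring complexity from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker et al. showed that the normalized substring complexity δ of a string can be (1±ε)-approximated in O(ε⁻¹n log²n) time and O(ε⁻³log n + ε⁻¹log²n) words. We give a short proof that uses only fingerprints, a balanced search tree and the Chernoff bound. It needs no count-distinct sketch, and it reduces the space to O(ε⁻²log n) words. We also reprove their streaming theorem with less space, replacing the Burrows–Wheeler transform by a greedy marking rule.

## 1. Background and results

Let d_k be the number of distinct length-k substrings of a nonempty string S. Its *normalized substring complexity* [10, 9] is

$$\delta=\max_{k\ge1} d_k/k\ \ge 1 .$$

Letters are positive integers bounded by n^{O(1)}, and words have Θ(log n) bits. "With high probability" (w.h.p.) means with probability at least 1 − n^{−b}, for any desired constant b.

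### Previous results

Becker, Canton, Cenzato, Kim, Kodric and Prezza [1] proved two theorems.

* **Main theorem.** If S has length n and supports random access in O(log n) time, then a (1±ε)-approximation of δ can be computed w.h.p. in O(ε⁻¹n log²n) time and O(ε⁻³log n + ε⁻¹log²n) words of working space. The proof builds a sketch from the optimal count-distinct algorithm of Kane, Nelson and Woodruff [6], and analyses a geometric grid of lengths by cases.
* **Streaming theorem.** For ε ≥ n^{−1/2}, that sketch can be computed in one pass with O(√n log n) additional words and O(ε⁻¹log²n) worst-case delay per letter. The proof uses the Kempa–Kociumaka bound of O(δ log²n) on the number of runs in the Burrows–Wheeler transform (BWT) [8], together with a dynamic run-length BWT [11].

I know of no other proof of either theorem. Exact algorithms for δ need much more time or space in the worst case [3, 12, 13]. Recent compressed indexes can be built in one pass or maintained dynamically in O(δ log n) words [14, 15], but they are far more elaborate than the structure used here.

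### What is new

**Theorem 1.** Let S have length n ≥ 2 and support random access in O(log n) time, and let 0 < ε ≤ 1. A (1±ε)-approximation of δ can be computed w.h.p. in O(ε⁻¹n log²n) time and **O(ε⁻²log n)** words of working space.

This implies the main theorem of [1], since for ε > 1 the output 0 is valid. The proof, in Sections 2 and 3, never estimates any d_k. To find a maximum, it is enough to keep one guess and raise it whenever some length beats it. The guess fixes the sampling rate in advance, so each comparison needs only a binomial tail bound.

Section 4 reproves the streaming theorem (Theorem 2) with O(√(n log n) + ε⁻¹log n) additional words. One elementary lemma replaces both [8] and [11].

### Credit

Fingerprinting substrings at geometrically spaced lengths comes from [1], which credits the ratio-2 grid to [3]. The monotonicity in Lemma 1 is the inequality d_{k+1} ≥ d_k − 1 of [1] in another form. The delete-and-resample step of Section 3 is due to Chakraborty, Vinodchandran and Meel [4]; we need it only at a fixed rate. The structure of Section 4 is a relative of the block tree [2], and we bound its size by charging to first occurrences, as in [9].

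## 2. Windows

Put S[t] = 0 for t ≤ 0. The *window* of length k at time t is

$$W_k(t)=S[t-k+1..t].$$

Let c_k be the number of distinct windows among W_k(0), …, W_k(|S|). Set

$$\eta=\varepsilon/5,\qquad \alpha=1+\eta,\qquad D=\delta+1,\qquad A=\{\lceil\alpha^i\rceil: 0\le i\le\lceil\log_\alpha n\rceil\}.$$

**Lemma 1.** If 1 ≤ |S| ≤ n, then c_k ≤ d_k + k ≤ Dk for every k, and c_a ≥ Da/α for some a ∈ A.

*Proof.* The windows with t ≥ k are the d_k substrings of S. A window with t < k contains exactly k − t zeros, so it differs from all the others. Hence c_k ≤ d_k + k, with equality for k ≤ |S|. In particular, c_k = Dk for a length k attaining δ.

For this k, take the least i such that a = ⌈α^i⌉ ≥ k. Either i = 0 and a = k = 1, or α^{i−1} ≤ k − 1 and a < α(k−1) + 1 ≤ αk. Since W_a(t) determines W_k(t), we get c_a ≥ c_k = Dk ≥ Da/α. ∎

**Fingerprints [7].** Take a sufficiently large prime q = n^{O(1)}, exceeding every letter, and a uniformly random r modulo q. The fingerprint of W_k(t) is

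$$f_k(t)=\sum_{j=0}^{k-1}S[t-j]\,r^j \bmod q .$$

Thus f_k(0) = 0 and

$$f_k(t)=r f_k(t-1)+S[t]-r^kS[t-k] \pmod q. \tag{1}$$

Two different windows of length k collide for fewer than k values of r, because their difference is a nonzero polynomial of degree less than k. By a union bound, the probability of any collision at any length k ≤ 4n is O(n⁴/q). From now on we condition on there being none.

## 3. Proof of Theorem 1

If ε < 1/n, compute each d_k exactly by storing all its fingerprints in a balanced search tree. This takes O(n²log n) time and O(n) words in total, within the claimed bounds. So assume ε ≥ 1/n.

Let m = ⌈Cη⁻² ln n⌉ for a large constant C. Here is the whole algorithm.

```
Test(k, θ):                          // is c_k larger than about θ?
    p ← min(1, m/θ);  B ← ∅
    for t = 0, …, n:
        delete f_k(t) from B if it is there
        with probability p, insert f_k(t) into B
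        if |B| > pθ: return YES
    return NO

Main:
    Δ ← 1
    for each k ∈ A:
        while Δ ≤ n+1 and Test(k, kΔ) = YES:  Δ ← αΔ
    return Δ − 1
```

We use the Chernoff bounds in the following form [5]. For a binomial variable X and 0 < γ ≤ 1:

* if E X ≤ μ, then Pr[X ≥ (1+γ)μ] ≤ exp(−γ²μ/3);
* if E X ≥ μ, then Pr[X ≤ (1−γ)μ] ≤ exp(−γ²μ/2).

**Lemma 2.** W.h.p., Test(k, θ) answers NO if c_k ≤ θ/α, and answers YES if c_k ≥ αθ.

*Proof.* If p = 1, the answer is YES exactly when c_k > θ. Otherwise pθ = m. Imagine that the scan always runs to the end. A window seen so far is in B exactly when the coin at its latest occurrence came up heads. Different windows use different coins. So after each step |B| is binomial, with mean p times the number of distinct windows seen so far.

If c_k ≤ θ/α, all these means are at most m/α. Then |B| ever exceeds m with probability at most (n+1)exp(−η²m/(3α)).

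If c_k ≥ αθ, the final mean is at least αm. Taking γ = η/α, the final size is at most m with probability at most exp(−η²m/(2α)). ∎

**Time and space.** There are at most |A| answers NO and at most 1 + log_α(n+1) answers YES. So there are O(ε⁻¹log n) tests. Each takes O(n log n) time, using (1) and a balanced search tree for B. The elements of A are generated one at a time, and always |B| ≤ m + 1. The totals are O(ε⁻¹n log²n) time and O(ε⁻²log n) words.

**Accuracy.** Each test uses fresh coins, so by a union bound, w.h.p. all tests obey Lemma 2. Let Δ denote the final value of the guess.

* Each while loop ends with a NO or with a guess above n + 1 ≥ c_k. Since the guess never decreases, c_k ≤ αkΔ for all k ∈ A. Lemma 1 gives D ≤ α²Δ.
* Either Δ = 1, or the last increase followed a YES from some Test(k, kΔ/α). In that case kΔ/α² < c_k ≤ Dk. Either way, Δ ≤ α²D.

Since α² − 1 ≤ ε/2 and D ≤ 2δ,

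$$|(\Delta-1)-\delta|=|\Delta-D|\le(\alpha^2-1)D\le\varepsilon\delta .$$

This proves Theorem 1. ∎

*Precision.* O(log n)-bit arithmetic suffices. When generating A and Δ, round each product by α down to a multiple of 1/(10n), and continue A until it reaches n. Successive ratios then lie in [1 + η/2, α], which is all the proofs use. Coin biases can be realized within any inverse-polynomial error using O(1) random words.

## 4. The sketch and the streaming theorem

The algorithm above rereads the string, as the main theorem allows. We now treat the one-pass sketch of [1]. Here n is a known upper bound on the stream length, and 1/n ≤ ε ≤ 1.

### 4.1 The sketch

By definition, the sketch has one component for each k ∈ A. (Our grid also includes the two endpoints.) The component is a count-distinct summary of the fingerprints of the length-k substrings.

As in [1], a summary consists of O(log n) copies of the algorithm of [6]. It uses O(η⁻² + log n) words, takes O(log n) worst-case time per insertion, and w.h.p. returns an estimate d̃_k ∈ (1±η)d_k. We use [6] only because it is part of the definition of the object to be computed.

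Lemma 1 gives

$$\delta\ \ge\ \max_{k\in A}\frac{d_k}{k}\ \ge\ \frac{\delta+1}{\alpha}-1\ \ge\ (1-2\eta)\,\delta. \tag{2}$$

Hence max_{k∈A} d̃_k/k is a (1±ε)-approximation of δ. By (1), updating the sketch at time t requires only the new letter and the letters S[t−k] for k ∈ A. With random access this takes O(ε⁻¹log²n) time. The remaining problem is to supply those letters in a stream.

The streaming algorithm of [1] abandons the components with k > K = √n log n once it has certified that δ ≥ n/K. We use the same convention and make it explicit.

**Theorem 2.** For any integer 1 ≤ K ≤ n, the sketch can be maintained w.h.p. in one pass, with O(ε⁻¹log²n) worst-case delay per letter, using

$$O\big(K+(n/K)\log n+\varepsilon^{-1}\log n\big)$$

words besides the sketch. Components with k > K are abandoned only if δ > 2n/K, and the remaining components still give a (1±ε)-approximation of δ.

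For ε ≥ n^{−1/2}, taking K = Θ(√n log n) gives the streaming theorem of [1]. Taking K = Θ(√(n log n)) gives the smaller bound announced in Section 1.

### 4.2 Remembering a repetitive stream

**Lemma 3.** W.h.p., a stream can be stored in O(δ log n) words, where δ refers to the prefix read so far, so that reading any past letter takes O(log n) time and appending a letter takes O(log²n) time. Both time bounds are worst-case.

*Proof.* For each *level* ℓ = 1, 2, 4, … up to n, we call some times *hits* and *mark* some of the hits. Every hit has a marked *source* with the same window of length 4ℓ. Time 0 is marked and is its own source. At time t ≥ 1, apply the first rule that fits.

1. If W_{4ℓ}(t) = W_{4ℓ}(s) for a marked s < t, then t is a hit with source s.
2. If the last hit was t − ℓ, then mark t. It is a hit and is its own source.
3. Otherwise t is not a hit.

Thus every interval (t − ℓ, t] with t ≥ 0 contains a hit, and marks are at least ℓ apart.

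**Each level has at most 13δ positive marks.** Let t > 0 be marked. We claim that W_{5ℓ}(t) has no earlier occurrence.

Suppose that W_{5ℓ}(t) = W_{5ℓ}(t′) with t′ < t. Then t′ > 0, because S[t] ≠ 0. Choose a hit t′ − j with 0 ≤ j < ℓ, and let s be its source. Then

$$W_{4\ell}(t-j)=W_{4\ell}(t'-j)=W_{4\ell}(s),\qquad s<t-j .$$

So rule 1 applied at time t − j. But t was marked, so rule 1 applied nowhere in (t − ℓ, t]. This proves the claim.

The ℓ windows W_{6ℓ}(t), …, W_{6ℓ}(t+ℓ−1) contain W_{5ℓ}(t), so they too are first occurrences. Their end times form disjoint ranges for different marks, and have all been reached except possibly for the last mark. If there are M positive marks, Lemma 1 gives

$$(M-1)\,\ell\le c_{6\ell}\le 6\ell(\delta+1).$$

Hence M ≤ 6δ + 7 ≤ 13δ.

**What is stored.** For t ≥ 1, define link_ℓ(t) = (g, s), where t − g is the last level-ℓ hit before t, and s is its source. Then 1 ≤ g ≤ ℓ, and g = ℓ if t is marked at level ℓ. Since W_{4ℓ}(t−g) = W_{4ℓ}(s),

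$$S[t-x]=S[s-(x-g)]\qquad\text{for } 2\ell\le x<4\ell. \tag{3}$$

We store two kinds of records.

* Each positive mark s of level ℓ has a record holding S[s−1], link_ℓ(s) and, if ℓ > 1, link_{ℓ/2}(s).
* After S[1..t−1] has been read, the *current record* holds S[t−1] and link_ℓ(t) for all levels.

A level-ℓ link points to the level-ℓ record of its source; time 0 has an empty record. Each level also keeps its current fingerprint f_{4ℓ} and a balanced search tree of its marks, keyed by fingerprint. The total is O(δ log n) words.

**Reading.** To find S[t−x] for 1 ≤ x < t, start at the current record with u = t, and repeat the following step.

* If u = 0, return 0.
* If x = 1, return the stored letter S[u−1].
* Otherwise take the level ℓ with 2ℓ ≤ x < 4ℓ, let (g, s) = link_ℓ(u), and replace (u, x) by (s, x − g).

By (3), the letter S[u−x] never changes. After a step at level ℓ, we are at a level-ℓ record with ℓ ≤ x < 4ℓ. The next step therefore needs only a field stored in that record.

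The level never increases. Every step at level ℓ after the first starts at a level-ℓ mark, so it subtracts ℓ from x. There are thus at most three steps per level, and reading takes O(log n) time.

**Appending.** When S[t] arrives, do the following at each level. Read S[t−4ℓ] as above, or use 0 if t ≤ 4ℓ. Update f_{4ℓ} by (1), look it up in the tree, and apply rules 1–3. If t is marked, copy its fields from the current record and insert it into the tree.

Then form the current record for time t + 1. Its letter is S[t]. Its level-ℓ link is (1, source of t) if t is a hit, and otherwise the old link with g increased by one.

Each level costs O(log n) time, for a total of O(log²n). ∎

### 4.3 Proof of Theorem 2

Keep the last K letters in a circular buffer, and run the structure of Lemma 3 beside it. For each k ∈ A, keep f_k and the precomputed value r^k.

At time t, obtain S[t−k] from the buffer if k ≤ K, and from the structure otherwise; it is 0 if t ≤ k. Update f_k by (1), and insert it into component k if t ≥ k. The worst-case delay is O(|A| log n + log²n) = O(ε⁻¹log²n).

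If some level ever has more than 26n/K positive marks, abandon the structure and all components with k > K. The structure therefore never occupies more than O((n/K) log n) words, which gives the space bound.

If abandonment happens, the bound of 13δ marks shows that δ > 2n/K. This remains true afterwards, since appending letters cannot decrease δ. By (2),

$$\max_{k\in A}d_k/k\ \ge\ \delta/2\ >\ n/K,$$

whereas d_k/k < n/K for every k > K. So the maximum in (2) is attained at a retained length, and the retained components give a (1±ε)-approximation of δ. ∎
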